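\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A direct proof of the Abelian/non-Abelian Correspondence]
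{A Direct Proof of the Abelian/non-Abelian Correspondence for Quiver Flag Zero Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quiver flag varieties, Gromov--Witten invariants, mirror symmetry, torus localization}

\begin{abstract}
A quiver flag zero locus comes with an explicit hypergeometric series, its I-function. Kalashnikov proved that this series lies on the Givental cone. We give a direct proof of her theorem, using torus localization on a product of Grassmannians, the String Equation, and standard properties of the virtual class. The proof needs no earlier mirror theorem, no Quantum Riemann--Roch, and no quasimaps.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a direct proof of the Abelian/non-Abelian Correspondence for quiver flag zero loci, the main theorem of Kalashnikov~\cite{K}. The theorem says that the I-function of such a variety $X$ lies on the Givental cone of $X$. For Fano $X$ it gives a closed formula for the quantum period, and this is how it is used in the search for Fano fourfolds by Coates--Kalashnikov--Kasprzyk~\cite[Appendix~A]{K}. We prove the general statement, with no Fano hypothesis.

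The existing proofs deduce it from other substantial theorems. Kalashnikov embeds $X$ in a product of Grassmannians and then adapts an argument of Ciocan-Fontanine--Kim--Sabbah~\cite{CKS}. That argument rests on the mirror theorem for flag manifolds~\cite{BCK}, a reconstruction theorem for Frobenius manifolds, and the Quantum Riemann--Roch theorem~\cite{CG}. Webb~\cite{Webb} treats much more general quotients by studying moduli of quasimaps, and passes to Gromov--Witten invariants by wall-crossing~\cite{CFK}. The related results for flag bundles~\cite{CLS,CFKoto} also start from earlier mirror theorems and Quantum Riemann--Roch.

We keep Kalashnikov's embedding, in a slightly modified form, and replace everything that follows it by a computation with rational functions. Localization gives a recursion that has only one solution, so it is enough to check that the I-function satisfies it. The summands of the I-function obey the evident identity
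\[
A(x,d+d')=A(x,d)\,A(x+zd,d').
\]
Taking $d$ to be the degree of a multiple cover of a line gives the residues at all poles $z\neq0$. Taking $d'$ to be a unit vector shows that the logarithm of the I-function has at most a simple pole at $z=0$, and by the String Equation this is all that the recursion requires there. The roots of the group, the bundle defining $X$, and the non-split bundle defining the embedding are all treated at once.

The framework is not new. The recursion is due to Givental~\cite{Giv96}, following Kontsevich~\cite{Kon}, and we use it in the form given by Brown~\cite{Brown}. The closest argument to ours is that of Givental--Yan~\cite{GY} for the quantum K-theory of Grassmannians. They also check the residues directly, but they treat the remaining poles using Gamma-function operators that preserve the cone of a point. Series whose logarithm has a simple pole are called regularizable by Zinger~\cite{Zinger}, who relates them to integrals over $\Mbar_{0,n}$, and Zagier--Zinger~\cite{ZZ} prove this property for the hypergeometric series of Calabi--Yau hypersurfaces. The identity above is familiar from the theory of shift operators~\cite{Iritani}. Our contribution is to show that these elementary ideas suffice for the whole theorem.

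Sections~\ref{sec:qfv} and~\ref{sec:embed} construct the embedding, and Section~\ref{sec:AnA} states and proves the theorem. No result of~\cite{K} is assumed. Appendix~\ref{app} compares our statement with the one printed there, and in particular corrects a sign.

\section{Quiver flag varieties}\label{sec:qfv}

\subsection{Quotients and towers}

Let $Q$ be a finite quiver with vertices $0,1,\dots,\rho$ in which each arrow $a$ has source $s(a)$ smaller than its target $t(a)$. Fix positive integers $r_0=1,r_1,\dots,r_\rho$ and put $s_i=\sum_{t(a)=i}r_{s(a)}$. We assume\footnote{This is the condition for $\det W_1,\dots,\det W_\rho$ to form a basis of $\Pic M$, which the definition of the I-function in \cite[\S6.2]{K} presupposes.} that $s_i>r_i$ for $i\geq1$. Let $G=\prod_{i=1}^\rho\GL(r_i)$, with diagonal torus $T$. Let $W_i$ be the standard representation of the $i$th factor, let $W_0=\C$, and set
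\[
V=\bigoplus_{a}\Hom(W_{s(a)},W_{t(a)}).
\]
A point of $V$ consists of one $r_i\times s_i$ matrix for each $i\geq 1$. The \emph{quiver flag variety} is $M=V^s/G$, where $V^s$ is the locus on which all of these matrices have full rank. Its \emph{Abelianization} $M^\ab$ is the quotient by $T$ of the locus on which no matrix has a zero row. We use the same symbol for a representation of $G$ and the associated bundle on $M$, and for a character of $T$ and the associated divisor class on $M^\ab$.

Adding one vertex at a time presents $M$ as a tower, whose $i$th stage is the Grassmannian bundle of rank $r_i$ quotients of $\bigoplus_{t(a)=i}W_{s(a)}$, with universal quotient $W_i$~\cite[Theorem~3.3]{Craw}. Adding one row at a time presents $M^\ab$ as a tower of projective bundles in the same way. Thus $\Pic M$ and $\Pic M^\ab$ are the character groups of $G$ and $T$.

\subsection{Quiver flag zero loci}

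Throughout, $E$ is a representation of $G$ whose weights are all nef on $M^\ab$; this is the standing hypothesis of~\cite[\S6.2]{K}. A \emph{quiver flag zero locus} is the zero locus $j\colon X\to M$ of a transverse section of $E$.

\subsection{The nef cone of the Abelianization}

A nef weight can have negative coefficients in the standard basis of characters. We remove these by twisting the $W_i$, in a variant of the grafting operation of~\cite[\S4.3]{K}.

Define representations $U_1,\dots,U_\rho$ inductively, as follows. Suppose that $W_0,\dots,W_{i-1}$ have been written as monomials in $U_1,\dots,U_{i-1}$ with respect to tensor product. Let $L_i$ be the largest monomial in the \emph{one-dimensional} $U_k$ that divides $W_{s(a)}$ for every arrow $a$ with target $i$, and set
\[
U_i=W_i\otimes L_i^{-1},\qquad R_i=\bigoplus_{t(a)=i}W_{s(a)}\otimes L_i^{-1}.
\]
Then $W_i=U_i\otimes L_i$ is again a monomial, and $R_i$ is a sum of monomials in $U_1,\dots,U_{i-1}$. The $i$th stage of $M$ is $\Gr(R_i,r_i)$, with universal quotient $U_i$.

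Let $x_{i1},\dots,x_{ir_i}$ be the weights of $U_i$. We often write a single index $v$ for a pair $(i,b)$. The change from the $W_i$ to the $U_i$ is unitriangular, so $G=\prod_i\GL(U_i)$ and the $x_v$ form a basis of $\Pic M^\ab$. We record a curve class $d$ on $M^\ab$ by the integers $d_v=x_v\cdot d$, and write $\one_v$ for the $v$th unit vector. A character $\nu$ of $T$ is then a linear form $\nu(x)$, and its degree on $d$ is $\nu(d)$.

\begin{prop}\label{prop:nef}
A class $d$ on $M^\ab$ is effective if and only if $d_v\geq0$ for all $v$.
\end{prop}

\begin{proof}
The line bundle $x_{ib}$ is a quotient of $R_i$, so by induction it is globally generated. It remains to find a curve of class $\one_v$, where $v=(k,b)$. Every $R_i$ has a weight that does not involve $x_v$: if $r_k=1$ this follows from the maximality of $L_i$, and if $r_k>1$ we can use another weight of $U_k$ in place of $x_v$. Take a line in a fiber of stage $v$ of $M^\ab$. Lift it through each later stage $(i,b')$ along the section defined by such a weight of $R_i$. On this section $x_{ib'}$ equals the chosen weight, which has degree zero on the curve.
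\end{proof}

So the weights of $E$ are non-negative combinations of the $x_v$. In other words, $E$ is a polynomial representation of $\prod_i\GL(U_i)$: a sum of tensor products of Schur powers of the $U_i$.

\section{Quiver flag zero loci as subvarieties}\label{sec:embed}

The following construction is that of \cite[Proposition~3.1]{K}, with the $U_i$ in place of the $W_i$. This change ensures that $E$ extends to a globally generated bundle.

Since $E$ and the $R_i$ are polynomial in $U_1,\dots,U_\rho$, we can substitute any vector spaces or vector bundles for the $U_k$. Define vector spaces $H_i=R_i(H_1,\dots,H_{i-1})$ inductively, and let
\[
Y=\prod_{i=1}^\rho\Gr(H_i,r_i),
\]
with universal quotients $H_i\otimes\cO\to\cQ_i$. The first $i-1$ of these induce a surjection $H_i\otimes\cO\to R_i(\cQ)$. Let $K_i$ be its kernel, and set
\[
F=E(\cQ)\oplus\bigoplus_{i=1}^\rho K_i^*\otimes\cQ_i.
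\]
The bundles $E(\cQ)$, $K_i^*$ and $\cQ_i$ are quotients of trivial bundles, so $F$ is globally generated.

\begin{prop}\label{prop:embed}
There is an embedding $M\subset Y$ under which $\cQ_i$ restricts to $U_i$. Every quiver flag zero locus $X$ can be deformed, through smooth subvarieties of $M$, to the zero locus of a transverse section of $F$.
\end{prop}

\begin{proof}
Consider the maps $K_i\to H_i\otimes\cO\to\cQ_i$. The zero scheme of the $i$th map parametrizes those quotients of $H_i$ that factor through $R_i(\cQ)$. By induction on $i$, their common zero scheme is the tower $M$. It is smooth of codimension $\sum_ir_i(\dim H_i-s_i)$, which is the rank of $\bigoplus_iK_i^*\otimes\cQ_i$, so this section is transverse.

By Bertini's theorem, a general section of $E(\cQ)$ restricts to a transverse section of $E$ on $M$. The transverse sections form a Zariski open, hence connected, subset of $H^0(M,E)$, and this gives the deformation.
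\end{proof}

\section{The Abelian/non-Abelian Correspondence}\label{sec:AnA}

\subsection{Notation for Gromov--Witten theory}

For a curve class $\beta$ on $X$, $M$ or $Y$, write $q^\beta=\prod_iq_i^{\beta\cdot c_1(\cQ_i)}$. Thus, as in~\cite{K}, curves in $X$ are recorded by their classes in $M$. We number the marked points of a stable map $0,1,\dots,n$ and call the zeroth one $o$. For $t\in H^*(X)[z][[q]]$ vanishing at $q=0$, set
\begin{equation}\label{eq:J}
\cJ_X(t)=z+t(z)+\sum_{n,\beta}\frac{q^\beta}{n!}\,\ev_{0*}\left(\frac{\prod_{k=1}^n\ev_k^*t(-\psi_k)}{z-\psi_0}\cap[\Mbar_{0,n+1}(X,\beta)]^{\mathrm{vir}}\right).
\end{equation}
The sum is over the stable range, and is expanded in powers of $z^{-1}$. The points of the Givental cone $\cL_X$ over $\C[[q]]$ are the series $\cJ_X(t)|_{z\to-z}$~\cite{Giv04}, and the J-function is $J_X(\tau)=z^{-1}\cJ_X(\tau)$.

Since $Y$ is homogeneous, $\Mbar_{0,n+1}(Y,\beta)$ is a smooth stack of the expected dimension and $\ev_0$ is a smooth morphism. Since $F$ is globally generated, there is an exact sequence of vector bundles on this stack
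\begin{equation}\label{eq:ses}
0\to F'_{n,\beta}\to F_{n,\beta}\to\ev_0^*F\to0,
\end{equation}
where $F'_{n,\beta}$ and $F_{n,\beta}$ have fibers $H^0(C,f^*F(-o))$ and $H^0(C,f^*F)$ at $f\colon C\to Y$. Define $\cJ_F(t)$ by formula \eqref{eq:J} for $Y$, with the Euler class $\be(F'_{n,\beta})$ inserted in each term. If $\iota\colon X\to Y$ is the zero locus of a transverse section of $F$, then
\begin{equation}\label{eq:KKP}
\iota^*\cJ_F(t)=\cJ_X(\iota^*t).
\end{equation}
We recall the standard derivation; see also~\cite{Coates}. The stable maps to $X$ form the zero locus of the induced section of $F_{n,\beta}$, and the theorem of Kim--Kresch--Pantev~\cite{KKP} says that their virtual class is the localized Euler class of this section. The image of the section in $\ev_0^*F$ is transverse, with zero locus $Z=\ev_0^{-1}(X)$. So by \eqref{eq:ses} the virtual class pushes forward to $\be(F'_{n,\beta})\cap[Z]$ on $Z$, and \eqref{eq:KKP} follows by base change.

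\subsection{The I-function}\label{sec:I}

For $k\in\Z$ write
\[
(u)_k=\frac{\prod_{m\leq k}(u+mz)}{\prod_{m\leq0}(u+mz)},\qquad\text{so that}\qquad(u)_{k+l}=(u)_k\,(u+kz)_l.
\]
Put $|d|_i=\sum_bd_{ib}$ and $q^{|d|}=\prod_iq_i^{|d|_i}$. The I-function is the following sum over the effective classes of $M^\ab$, which we know from Proposition~\ref{prop:nef}:
\begin{equation}\label{eq:I}
I_{X,M}(z)=\sum_{d\geq0}q^{|d|}\,\frac{\prod_\alpha(\alpha(x))_{\alpha(d)}\ \prod_\eta(\eta(x))_{\eta(d)}}{\prod_\delta(\delta(x))_{\delta(d)}}.
\end{equation}
Here $\alpha$ runs over the roots of $G$, $\eta$ over the weights of $E$, and $\delta$ over the weights of $V=\bigoplus_iR_i^*\otimes U_i$. Weights are always counted with multiplicity.

Let $\Delta(x)=\prod_i\prod_{b<b'}(x_{ib}-x_{ib'})$ and $\epsilon(d)=\sum_i(r_i-1)|d|_i$. From $(u)_k(-u)_{-k}=(-1)^k(u+kz)/u$ we get
\begin{equation}\label{eq:roots}
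\prod_\alpha(\alpha(x))_{\alpha(d)}=(-1)^{\epsilon(d)}\,\frac{\Delta(x+zd)}{\Delta(x)}.
\end{equation}
All other denominators in \eqref{eq:I} have the form $u+mz$ with $m\geq1$. So when $\Delta(x)I_{X,M}$ is expanded in $q$ and $z^{-1}$, its coefficients are polynomials in $x$. They are anti-invariant under the Weyl group, and hence divisible by $\Delta(x)$. The coefficients of $I_{X,M}$ are therefore invariant polynomials, and we regard them as classes on $M$ by taking the $x_{ib}$ to be the Chern roots of $U_i$.

\begin{thm}[Kalashnikov]\label{thm:Fano}
Let $X$ be a quiver flag zero locus with $j^*I_{X,M}=1+cz^{-1}+O(z^{-2})$ for some $c\in\C[[q]]$; this holds in the Fano case, where $-K_M-c_1(E)$ is ample. Then
\[
J_X(0)=e^{-c/z}j^*I_{X,M}.
\]
\end{thm}

The expansion in the Fano case is checked in \S\ref{app:Fano}. The theorem is a consequence of the following stronger one.

\begin{thm}[Kalashnikov]\label{thm:main}
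For every quiver flag zero locus $X$ we have $(-z)j^*I_{X,M}(-z)\in\cL_X$.
\end{thm}

Indeed, in the situation of Theorem~\ref{thm:Fano} this gives $zj^*I_{X,M}=\cJ_X(c)$, which equals $e^{c/z}\cJ_X(0)$ by the String Equation. The rest of this section proves Theorem~\ref{thm:main}.

\subsection{An equivariant I-function}

Let $\TT$ be the product of $\C^*$ with a maximal torus of $\prod_i\GL(H_i)$. Write $\kappa$ for the equivariant parameter of the factor $\C^*$, which acts trivially on $Y$, and $\Lambda_i$ for the set of weights of $H_i$. Then $\kappa$ and the elements of the $\Lambda_i$ are independent variables. Let $\K$ be the field of rational functions in them.

The vector space $H_i=R_i(H_1,\dots,H_{i-1})$ carries a second action of $\TT$, induced from the actions on $H_1,\dots,H_{i-1}$. Call this representation $\widehat H_i$. We make $K_i$ equivariant as the kernel of $\widehat H_i\otimes\cO\to R_i(\cQ)$, and let $\C^*$ scale the fibers of $F$. The section that cuts out $X$ need not be invariant, as it will only be used after forgetting the action. In equivariant K-theory,
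\begin{equation}\label{eq:K}
F-TY=\C_\kappa\otimes\Big(E(\cQ)+\sum_i\big(\widehat H_i-R_i(\cQ)\big)^*\otimes\cQ_i\Big)-\sum_i(H_i-\cQ_i)^*\otimes\cQ_i.
\end{equation}
We form a product $A(x,d)$ with one factor for each Chern root of this class. For $d\geq0$, let
\begin{align*}
P(x,d)&=\prod_\eta(\kappa+\eta(x))_{\eta(d)}\ \prod_{i,b}\frac{\prod_\mu(\kappa+x_{ib}-\mu)_{d_{ib}}}{\prod_\nu(\kappa+x_{ib}-\nu(x))_{d_{ib}-\nu(d)}},\\
A(x,d)&=\frac{P(x,d)\,\prod_\alpha(\alpha(x))_{\alpha(d)}}{\prod_{i,b}\prod_{\lambda\in\Lambda_i}(x_{ib}-\lambda)_{d_{ib}}},
\qquad
B(x,d)=\frac{(-1)^{\epsilon(d)}\,P(x,d)}{\prod_{i,b}\prod_{\lambda\in\Lambda_i}(x_{ib}-\lambda)_{d_{ib}}},
\end{align*}
where $\mu$ runs over the weights of $\widehat H_i$ and $\nu$ over the weights of $R_i$. These are rational functions of $x$ and $z$ over $\K$. By \eqref{eq:roots} we have $\Delta(x)A(x,d)=\Delta(x+zd)B(x,d)$, and the rule for $(u)_{k+l}$ gives
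\begin{equation}\label{eq:cocycle}
A(x,d+d')=A(x,d)\,A(x+zd,d'),\qquad B(x,d+d')=B(x,d)\,B(x+zd,d').
\end{equation}
Set
\[
I=\sum_{d\geq0}q^{|d|}A(x,d).
\]
As in \S\ref{sec:I}, the expansion of $I$ in $q$ and $z^{-1}$ has Weyl-invariant coefficients, which are polynomial in $x$ and in the equivariant parameters. Taking the $x_{ib}$ to be the equivariant Chern roots of $\cQ_i$, we obtain $I\in H^*_\TT(Y)(\!(z^{-1})\!)[[q]]$. When the equivariant parameters are set to zero, the factors indexed by $\mu$ cancel those indexed by $\lambda$, and $I$ becomes the series \eqref{eq:I}.

A fixed point $p\in Y$ is a choice of $r_i$ distinct elements of each $\Lambda_i$, namely the weights of $\cQ_i|_p$. Order them to form a vector $x^p$. The restriction of $I$ to $p$ is the expansion at $z=\infty$ of
\[
I_p(z)=\sum_{d\geq0}q^{|d|}A(x^p,d)\in\K(z)[[q]],
\]
which does not depend on the ordering.

\subsection{The localization recursion}

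The invariant curves through $p$ are lines. Each joins $p$ to a fixed point $p'$ obtained by replacing an entry $x^p_v\in\Lambda_i$ with some $\lambda\in\Lambda_i$ that does not occur in $x^p$, and has tangent weight $x^p_v-\lambda$ at $p$. An \emph{edge} $e\colon p\to p'$ is such a line together with an integer $m\geq1$. Let $f_e\colon C_e\to Y$ be the $m$-fold cover of the line that is totally ramified over $p$ and $p'$, and let $o_e\in C_e$ be the point over $p$. Set
\[
q^e=q_i^m,\qquad z_e=\frac{\lambda-x_v^p}{m},\qquad
c_e=\frac1m\,\frac{\be\big(H^0(f_e^*F(-o_e))\big)}{\be\big(H^0(f_e^*TY(-o_e))^{\mathrm{mov}}\big)},
\]
where `mov' denotes the sum of the non-zero weight spaces. The tangent weights of $C_e$ are $-z_e$ at $o_e$ and $z_e$ at the other end.

For $n\geq2$ and $\gamma_1,\dots,\gamma_n\in\K[[z,q]]$, and for $\gamma\in\K[[z,q]]$ vanishing at $q=0$, write
\[
\langle\gamma_1,\dots,\gamma_n\rangle=\int_{\Mbar_{0,n+1}}\frac{\gamma_1(-\psi_1)\cdots\gamma_n(-\psi_n)}{z-\psi_0},\qquad
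\Phi(\gamma)=z+\gamma+\sum_{n\geq2}\frac1{n!}\langle\gamma^{\otimes n}\rangle.
\]
Thus $\Phi$ is the series \eqref{eq:J} for a point. We apply it to rational functions of $z$ by expanding them at $z=0$.

\begin{prop}[cf.~\cite{Giv96,Brown}]\label{prop:rec}
Let $t\in H^*_\TT(Y)[z][[q]]$ vanish at $q=0$. The restrictions $\cJ_p$ of the equivariant series $\cJ_F(t)$ to the fixed points lie in $\K(z)[[q]]$ and satisfy
\begin{equation}\label{eq:rec}
\cJ_p=\Phi\Big(t|_p+\sum_{e\colon p\to p'}\frac{q^ec_e}{z-z_e}\,\cJ_{p'}(z_e)\Big).
\end{equation}
For given $t$, these equations have only one solution.
\end{prop}

\begin{proof}
The restriction of $\ev_{0*}$ to $p$ is integration over the smooth stack $\ev_0^{-1}(p)$, and we apply the localization formula~\cite{Kon,GP}. The tangent space at $f\colon C\to Y$ is, as a virtual representation, $H^0(f^*TY(-o))$ plus the deformations of the marked curve $C$ minus its infinitesimal automorphisms.

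A fixed stable map is a tree of contracted curves and covers $f_e$. Orient each edge away from $o$. Cutting $C$ at its nodes gives a filtration of $H^0(f^*F(-o))$ with graded pieces $H^0(f_e^*F(-o_e))$: the relevant groups $H^1$ vanish by global generation, and contracted components contribute nothing. The same holds for $TY$. Taking into account its $m$ deck transformations, each edge therefore contributes $q^ec_e$. The other factors of the normal bundle come from smoothing the nodes at the ends of edges, and from automorphisms that move an end that is not a special point. There are two cases.

Suppose first that $o$ lies on an edge $C_e$, so that $\psi_0=z_e$. The other end of $C_e$ is either
\begin{itemize}
\item not special, in which case the automorphism moving it contributes $z_e$; or
\item marked, in which case it contributes $t|_{p'}(z_e)$; or
\item glued to the zeroth marked point of another fixed stable map, in which case smoothing the node contributes $1/(z_e-\psi_0)$, with $\psi_0$ now taken on that map.
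\end{itemize}
These are the three parts of \eqref{eq:J} at $p'$, evaluated at $z=z_e$. The evaluation makes sense because $z_e\neq0$ and $z_e\neq z_{e'}$ for every edge $e'$ starting at $p'$. So such maps contribute $q^ec_e\,\cJ_{p'}(z_e)/(z-z_e)$ in total.

Otherwise $o$ lies on a maximal connected contracted subcurve, which varies in some $\Mbar_{0,n+1}$. Each of its other $n$ special points is either marked, contributing $t|_p(-\psi)$, or is attached to a map of the first kind. The latter contributes as before, with $z-z_e$ replaced by the smoothing class $-\psi-z_e$. Summing gives the terms $\frac1{n!}\langle\gamma^{\otimes n}\rangle$, where $\gamma$ is the argument of $\Phi$ in \eqref{eq:rec}. This proves \eqref{eq:rec}.

Since each $q^e$ has positive degree, \eqref{eq:rec} determines its solution by induction on the degree in $q$.
\end{proof}

\subsection{The poles away from zero}

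\begin{prop}\label{prop:res}
The only poles of $I_p$ other than $0$ and $\infty$ are at the points $z_e$, for edges $e\colon p\to p'$. These points are distinct, the poles there are at most simple, and
\[
\Res_{z=z_e}I_p(z)=q^ec_e\,I_{p'}(z_e).
\]
\end{prop}

\begin{proof}
First, $P(x^p,d)$ is a polynomial in $z$. Indeed $R_i(\cQ)|_p$ is a quotient of $\widehat H_i$, so the weights $\nu(x^p)$ can be matched injectively with equal weights $\mu$. Each matched pair contributes a ratio $(u)_k/(u)_{k-l}$ with $l=\nu(d)\geq0$, which is a polynomial, and every other factor has the form $(u)_k$ with $k\geq0$.

We now work with the anti-invariant series
\[
N(x)=\sum_{d\geq0}q^{|d|}\Delta(x+zd)B(x,d),\qquad\text{for which}\qquad I_p=\frac{N(x^p)}{\Delta(x^p)}.
\]
The non-zero poles of $B(x^p,d)$ lie at the points $z_0=(\lambda-x_v^p)/m$, where $v=(i,b)$, $\lambda\in\Lambda_i\setminus\{x_v^p\}$ and $1\leq m\leq d_v$. They are at most simple, because $z_0$ determines $v$, $\lambda$ and $m$. Fix such a point and put
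\[
x'=x^p+z_0m\one_v.
\]
This is $x^p$ with the entry $x^p_v$ replaced by $\lambda$. Each $B(x,d')$ is regular at $(x,z)=(x',z_0)$. For its denominators either involve $\kappa$, or take values $x'_w-\lambda'+kz_0$ with $k\geq1$, and in the latter the variable $x^p_v$ has negative coefficient. Writing $d=m\one_v+d'$ and using \eqref{eq:cocycle}, we find
\[
\Res_{z=z_0}N(x^p)=q_i^m\,\Big(\Res_{z=z_0}B(x^p,m\one_v)\Big)\,N(x')\big|_{z=z_0}.
\]
If $\lambda$ occurs in $x^p$ then $x'$ has a repeated entry, so $N(x')=0$ and there is no pole. Otherwise $z_0=z_e$ and $x'=x^{p'}$ for an edge $e\colon p\to p'$, and dividing by $\Delta(x^p)$ gives
\[
\Res_{z=z_e}I_p=q^e\,\Big(\Res_{z=z_e}A(x^p,m\one_v)\Big)\,I_{p'}(z_e).
\]

It remains to identify the middle factor with $c_e$. Let $L$ be an equivariant line bundle on $C_e$ of degree $k$, with weight $u$ at $o_e$. If $k\geq0$ then $L(-o_e)$ has only $H^0$, with weights $u+z_e,\dots,u+kz_e$. If $k<0$ it has only $H^1$, with weights $u,u-z_e,\dots,u+(k+1)z_e$. In both cases the weights of $H^0-H^1$ are the linear factors of $(u)_k$ at $z=z_e$, with denominators counted negatively. Now $\bigoplus_kf_e^*\cQ_k$ is a sum of line bundles with weights $x^p$ at $o_e$ and degrees $m\one_v$. By \eqref{eq:K}, the linear factors of $A(x^p,m\one_v)$ at $z=z_e$ are therefore the weights of
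\[
H^0(f_e^*F(-o_e))-H^0(f_e^*TY(-o_e)).
\]
The factors of $P$ involve $\kappa$, and each root factor involves an entry of $x^p$ other than $x_v^p$, so none of these vanishes. Of the others, only the denominator $x_v^p-\lambda+mz=m(z-z_e)$ vanishes. Thus the residue is $c_e$.
\end{proof}

\subsection{The pole at zero}

In this subsection rational functions are expanded at $z=0$, and $[\,\cdot\,]_+$ denotes the part with non-negative powers of $z$.

\begin{prop}\label{prop:log}
The series $z\log I_p$ lies in $\K[[z,q]]$.
\end{prop}

\begin{proof}
Introduce a variable $y_v$ for each $v$, and let $\theta_v=y_v\,\partial/\partial y_v$. Set
\[
h=\sum_{d\geq0}A(x^p,d)\,y^d,\qquad S=z\log h\in\K(\!(z)\!)[[y]].
\]
Since $h$ becomes $I_p$ on setting $y_{ib}=q_i$, it suffices to show that $S$ has no negative powers of $z$.

The only denominator of $A(x,\one_v)$ that vanishes at $(x,z)=(x^p,0)$ is $x_v-x_v^p+z$. So the function $g_v(x,z)=(x_v-x_v^p+z)A(x,\one_v)$ is regular there, and we replace it by its Taylor series. By \eqref{eq:cocycle},
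\[
(d_v+1)z\,A(x^p,d+\one_v)=g_v(x^p+zd,z)\,A(x^p,d).
\]
That is, $z\,\partial h/\partial y_v=g_v(x^p+z\theta,z)\,h$, where the right-hand side converges $z$-adically in each degree in $y$. As $h^{-1}\circ z\theta_w\circ h=z\theta_w+(\theta_wS)$, dividing by $h$ gives
\[
\frac{\partial S}{\partial y_v}=g_v\big(x^p+z\theta+(\theta S),\,z\big)\cdot1.
\]
Suppose that $S$ has no negative powers of $z$ in degrees at most $n$ in $y$. Then the same is true of the right-hand side, for every $v$, and so $S$ has none in degree $n+1$. Since $S|_{y=0}=0$, the result follows by induction.
\end{proof}

We combine this with the following well-known property of the cone of a point; cf.~\cite{Giv04,Zinger}.

\begin{lem}\label{lem:point}
If $S\in\K[[z,q]]$ vanishes at $q=0$, then $ze^{S/z}=\Phi\big([ze^{S/z}]_+-z\big)$.
\end{lem}

\begin{proof}
Write $\bar\gamma=(\gamma(z)-\gamma(0))/z$. We have $\langle1,\gamma\rangle=\gamma(0)/z$, and for $n\geq2$ the String Equation reads
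\[
\langle1,\gamma^{\otimes n}\rangle=z^{-1}\langle\gamma^{\otimes n}\rangle-n\langle\bar\gamma,\gamma^{\otimes(n-1)}\rangle.
\]
So the derivative of $\Phi$ at $\gamma$ in the direction $1+\bar\gamma$ is
\[
1+\bar\gamma+\sum_{n\geq1}\frac1{n!}\langle1+\bar\gamma,\gamma^{\otimes n}\rangle=z^{-1}\Phi(\gamma).
\]
Let $u=S|_{z=0}$, and set $h_s=ze^{(S-u+su)/z}$ and $\gamma_s=[h_s]_+-z$. Then $\partial_sh_s=uz^{-1}h_s$. Hence $\partial_s\gamma_s=u(1+\bar\gamma_s)$, and so $\partial_s\Phi(\gamma_s)=uz^{-1}\Phi(\gamma_s)$. At $s=0$ the series $\gamma_0=h_0-z$ is divisible by $z$. Thus $\langle\gamma_0^{\otimes n}\rangle=0$, because $\dim\Mbar_{0,n+1}<n$, and $\Phi(\gamma_0)=h_0$. The series $\Phi(\gamma_s)$ and $h_s$ solve the same differential equation with the same initial value, so they are equal. Now put $s=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Define $t\in H^*_\TT(Y)[z][[q]]$ by $zI=z+t+O(z^{-1})$. It vanishes at $q=0$. By Proposition~\ref{prop:res}, the partial fraction decomposition of $zI_p$ is
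\[
zI_p=z+\gamma_p+(\text{principal part at }z=0),\qquad
\gamma_p=t|_p+\sum_{e\colon p\to p'}\frac{q^ec_e}{z-z_e}\,z_eI_{p'}(z_e).
\]
Expanding at $z=0$, we see that $[zI_p]_+-z=\gamma_p$. Proposition~\ref{prop:log} and Lemma~\ref{lem:point} now give $zI_p=\Phi(\gamma_p)$. So the series $zI_p$ satisfy \eqref{eq:rec}, and $zI_p=\cJ_p$ for every $p$ by Proposition~\ref{prop:rec}. Restriction to the fixed points is injective on $H^*_\TT(Y)$, and therefore
\[
zI=\cJ_F(t).
\]
Both $I$ and $t$ have coefficients in $H_\TT^*(Y)$, without localization, so we may set the equivariant parameters to zero. By Proposition~\ref{prop:embed} and the deformation invariance of Gromov--Witten invariants, we may assume that $\iota\colon X\to Y$ is the zero locus of a transverse section of $F$. Then \eqref{eq:KKP} gives $zj^*I_{X,M}=\cJ_X(\iota^*t)$, which is the assertion of the theorem. \qed

\appendix

\section{Comparison of conventions}\label{app}

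We compare \S\ref{sec:I} with the August 2018 arXiv version of \cite[\S6.2]{K}. Nothing here is used in the proof of Theorem~\ref{thm:main}.

\subsection{The sign}

The formula printed in~\cite{K} contains both the product over all roots and a separate factor $(-1)^{\epsilon(d)}$. By \eqref{eq:roots} the product already contains this sign. It must be counted only once, as it is in \eqref{eq:I} and in~\cite{Webb}. For example, when $X=M=\Gr(\C^3,2)\cong\PP^2$, the coefficient of $q$ in \eqref{eq:I} has component $z^{-3}$ in $H^0$. This agrees with the J-function of $\PP^2$, whereas the extra factor would give $-z^{-3}$.

\subsection{The range of summation}

In~\cite{K} the sum is restricted to those $d$ for which $|d|$ lies in the Mori cone of $M$. This gives the same series.

\begin{prop}\label{prop:vanish}
If $\beta$ lies outside the Mori cone of $M$, then the coefficient of $q^\beta$ in $I_{X,M}$ is zero.
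\end{prop}

\begin{proof}
Choose a very ample character $\chi$ of $G$ with $\chi\cdot\beta<0$. Let $|d|=\beta$, regard $d$ as a one-parameter subgroup of $T$, and let $V^+\subset V$ be the sum of the weight spaces with $\delta(d)\geq0$. The complement of $V^s$ has codimension at least two, so a section of $\chi$ is a polynomial $f$ on $V$, and $f(d(s)w)=s^{\chi\cdot\beta}f(w)$. Letting $s\to0$ shows that $f$ vanishes on $V^+$. Hence $V^+\cap V^s=\varnothing$.

Choose a Borel subgroup $G^+\supset T$ that preserves $V^+$, and consider the flag bundle $\pi\colon V^s/G^+\to M$. The bundle on it associated to $V/V^+$ has a nowhere vanishing tautological section, so its Euler class $\prod_{\delta(d)<0}\delta(x)$ is zero. Write the $d$th summand of \eqref{eq:I} as $q^\beta\phi/\Delta$. The coefficients of $\phi$ are polynomials divisible by this Euler class, so $\phi$ vanishes on the flag bundle. Up to a constant factor, the Weyl orbit of $d$ contributes $\sum_\sigma\sigma(\phi/\Delta)$, where $\sigma$ runs over the Weyl group. By the push-forward formula for flag bundles this is $\pm\pi_*\phi=0$.
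\end{proof}

\subsection{The Fano condition}\label{app:Fano}

Give $z$ and the $x_v$ degree one. The coefficient of $q^\beta$ in $I_{X,M}$ is then homogeneous of degree $(K_M+c_1(E))\cdot\beta$. If $-K_M-c_1(E)$ is ample then, by Proposition~\ref{prop:vanish}, every non-zero coefficient with $\beta\neq0$ has degree at most $-1$. This gives the expansion $1+cz^{-1}+O(z^{-2})$ in Theorem~\ref{thm:Fano}.

This ampleness is the Fano condition imposed in \cite[Appendix~A]{K}. Ampleness of $-K_X$ alone does not imply the expansion, as one sees from a curve of bidegree $(2,1)$ in $\PP^1\times\PP^1$. The constant $c$ in~\cite{K} is defined by this expansion, so Theorem~\ref{thm:Fano} covers every case in which $c$ is defined.

\end{document}
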